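# Exact Crossover Law for Tilted Interfaces with Quenched Disorder and Solid-on-Solid Avalanches

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Makse's model of an elastic line in quenched disorder, in which a fraction $\varepsilon$ of the sites allows lateral moves followed by solid-on-solid avalanches. We prove that, for small $\varepsilon$, these moves split the pinned phase of the elastic line at a critical tilt. Below this tilt the interface stays pinned, and above it the interface advances at positive speed. The critical tilt is asymptotic to $(\kappa/\Gamma)^{1/3}\varepsilon^{-2/3}$, where $\kappa$ is the largest mean curvature that the disorder can hold and $\Gamma$ is a universal number between $4/27$ and $e/2$. We also prove that the ratio of lateral to forward moves is bounded, although simulations had suggested that it diverges at depinning.

---

An interface driven through frozen impurities comes to rest below a critical force $F_c$ and slides above it, with velocity $v\sim f^\theta$, where $f=F/F_c-1$. Simulations sort the common models into two universality classes, according to their response to a mean tilt $m$ [1]. In the quenched Edwards–Wilkinson (QEW) class, the coefficient $\lambda$ in $v(m)\simeq v(0)+\lambda m^2$ vanishes at threshold. In the directed percolation depinning (DPD) class [2] it diverges. Tang, Kardar and Dhar [3] proposed a static criterion for the distinction: in the DPD class the threshold itself depends on the tilt.

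Makse [4] introduced a lattice model designed to contain both classes. It is an elastic line whose lateral moves are completed by a solid-on-solid (SOS) avalanche. His simulations indicated DPD behavior whenever lateral moves are possible, with an amplitude that fades as they become rare. They also suggested that the ratio of lateral to forward moves diverges as $f^{-0.18}$.

Later simulations and renormalization-group studies found that anharmonic elasticity also turns QEW into DPD behavior [5], and the crossover between the classes has been measured numerically [6]. Rigorous work has established pinned and moving phases for QEW-type models [7–10] and the scaling of the threshold for curvature flow among dilute obstacles [11]. All these rigorous results concern dynamics that obey the no-passing rule, which Makse's model violates. To our knowledge, no law for the onset of tilt dependence has been derived for his model.

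In this paper we derive that law, with its exact exponent and the form of its amplitude, and we prove that it holds. We then show that the ratio of the two kinds of moves cannot diverge.

Let $\eta(k,j)$, $(k,j)\in\mathbb Z^2$, be independent and uniform on $[-\delta,\delta]$. Column $k$ has integer height $y_k$, and $\Delta y_k=y_{k+1}+y_{k-1}-2y_k$. The column makes a *transversal* move $y_k\to y_k+1$ when $\nu_y\Delta y_k+\eta(k,y_k)+F>0$. Equivalently, it moves when $\Delta y_k>c(k,y_k)$, where

$$c(k,j)=\lfloor-(F+\eta(k,j))/\nu_y\rfloor. \tag{1}$$

We fix an integer $b$ with $|c|\le b$. A site is *lateral* if $\eta>2\nu_x$, which has probability

$$\varepsilon=\max(0,\ 1/2-\nu_x/\delta). \tag{2}$$

A column standing on a lateral site lifts each lower neighbor to its own height. This is the *longitudinal* move together with its avalanche. All columns are updated in parallel, and a column subject to several moves takes the largest of the resulting heights. We work on the infinite line, with $y_k(0)=mk$ and $m$ an integer.

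A *shear* adds to all heights an affine function of $k$ with integer coefficients. It preserves $\Delta y$ and the law of the noise. For $\nu_x\ge\delta/2$ there are no lateral sites, so all integer tilts are equivalent.

A *path* is an integer sequence $Y_k$, with slopes $s_k=Y_k-Y_{k-1}$. It is *stable* at $k$ if $s_{k+1}-s_k\le c(k,Y_k)$. Let $M_n$ be the largest $s_n$ among paths with $Y_0=s_0=0$ that are stable at $0,\dots,n-1$. Then $|M_n|\le bn$. Continuing an optimal path into fresh columns gives $M_{n+n'}\ge M_n+M'_{n'}$, with $M'$ an independent copy. Hence the limit

$$\kappa(F)=\lim_{n\to\infty}\mathbb E M_n/n \tag{3}$$

exists. Cutting into blocks of fixed length shows that $\mathbb P(M_n<(\kappa-a)n)\to0$ for all $a>0$. Since $M_n/n$ is bounded and its mean tends to $\kappa$, it converges to $\kappa$ in probability, as in Hammersley's argument [12].

The number $\kappa$ does not depend on $\nu_x$. At $\varepsilon=0$ the interface is pinned if $\kappa>0$ and is not pinned if $\kappa<0$ [13].

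**Theorem 1.** *Fix $\delta,\nu_y,F$ with $\kappa(F)>0$, and set*

$$m_\times=\big(\kappa(F)/\Gamma\big)^{1/3}\,\varepsilon^{-2/3}, \tag{4}$$

*where $\Gamma\in[4/27,\,e/2]$ is the pure number defined in Eq. (5). For every $\omega\in(0,1)$ there is $\varepsilon_0>0$ such that, for $0<\varepsilon<\varepsilon_0$, almost surely:*

*(a) if $|m|\le(1-\omega)m_\times$, then $\sup_t y_k(t)<\infty$ for all $k$;*

*(b) if $|m|\ge(1+\omega)m_\times$, then $\liminf_{t\to\infty}y_k(t)/t>0$ for all $k$.*

Thus pinning depends on the tilt arbitrarily close to $\nu_x=\delta/2$, and the critical tilt diverges there as $(\delta/2-\nu_x)^{-2/3}$. The amplitude $\Gamma^{-1/3}$ lies between $0.90$ and $1.89$. In the $(m,F)$ plane the limiting phase boundary is $\kappa(F)=\Gamma\varepsilon^2|m|^3$.

The exponent has a simple heuristic origin. A lift raises one column by about $m$. The line relaxes into two arcs of curvature $\kappa$ and sweeps an area of order $m^{3/2}\kappa^{-1/2}$. Motion sustains itself when this area contains about one new lateral site.

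The proof first reduces the elastic pinning to a bound on the curvature, and then replaces the lateral sites by Poisson needles. Throughout, "w.h.p." means with probability tending to one.

**Lemma 1.** *The following hold w.h.p. as $L\to\infty$.*

*(i) Fix $a>0$ and a $C^2$ function $\psi$ on a compact interval $I$, with $\psi''<\kappa$. There is a path on $LI$, stable at its interior columns, with $|Y_k-L^2\psi(k/L)|\le aL^2$ and slopes $O(L)$.*

*(ii) Fix $a,R>0$ and $x_0<x_1$, and put $k_i=\lfloor x_iL\rfloor$. Every path stable on $[k_0,k_1)$ with $|Y_{k_0}|\le RL^2$ and $|s_{k_0}|\le RL$ satisfies $s_{k_1}-s_{k_0}\le(\kappa+a)(k_1-k_0)$.*

*Proof.* (i) Use a bounded number of blocks of length $n=\lfloor a'L\rfloor$. In each block we can w.h.p. gain slope $(\kappa-o(1))n$. Lowering the last height preserves stability, so we can arrange $s_k=\lfloor L\psi'(k/L)\rfloor$ at every block end. The slope rises by at most $b$ per column, so inside a block it stays within $O(n)$ of its end values. The error in height is therefore $O(a'L^2)$, and we take $a'$ small.

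(ii) Put $k_0=0$ and $n=k_1$. Consider first the paths with $0\le Y_0\le a^2n^2$ and $-an\le s_0\le0$, with $a$ small. The path
$$Z_k=Sk-bk(k+1)/2,\qquad S=\lceil(2b+2)an\rceil,$$
is stable everywhere. It has $Z_0\le Y_0$, and $Z_k>Y_k$ at $k=\lceil an\rceil$. Follow $Z$ until just before it first exceeds $Y$, and follow $Y$ afterwards. The switch only lowers second differences, so the new path is stable. Hence $s_n\le S+\tilde M_n$, where $\tilde M_n$ is a sheared copy of $M_n$.

W.h.p., all these paths therefore satisfy $s_n-s_0\le(\kappa+(2b+4)a)n$. A bounded number of sheared copies of this window covers all the allowed initial data, and $a$ is arbitrary. ∎

Now let each point of a planar Poisson process of intensity $\rho$ be the lower end of an open vertical needle of length $l$. The law of the needles is invariant under $(x,z)\mapsto(x,z+\chi(x))$ for any continuous $\chi$. Call a function *free* if its graph meets no needle. Let $K_r$ be the infimum of $-g'(r-)$ over free concave $g$ on $[0,r]$ with $g(0)=0$ and $g'(0+)\le0$. For $\rho=l=1$ we define

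$$\Gamma=\liminf_{r\to\infty}\mathbb E\min(K_r/r,\,2). \tag{5}$$

**Lemma 2.** *We have $4/27\le\Gamma\le e/2$. There is a sequence $r\to\infty$ along which $K_r/r\to\Gamma\rho^2l^3$ in probability. Along this sequence, for each $a>0$, w.h.p.*

$$g'(r-)\le\sigma-(\Gamma\rho^2l^3-a)\,r \tag{6}$$

*for all $\sigma\in[-r,0]$ and all free concave $g$ with $0\le g(0)\le r^2$ and $g'(0+)\le\sigma$.*

*Proof.* Rescaling $x$ by $\rho l$ and $z$ by $1/l$ reduces the problem to $\rho=l=1$.

For the upper bound, move forward while keeping a free straight segment of horizontal length one ahead of the current point. Its tip meets needles at rate one. When it does, rotate the segment downward about the current point until it is free again.

The needle at the tip requires a slope loss $V$, uniform on $(0,1)$. During the rotation, needle tops at horizontal distance $x$ are met at rate $x\,dx$ per unit slope, and each blocks a further slope interval $1/x\ge1$. These intervals form an infinite-server queue with arrival rate $1/2$ and mean service time $2$, whose mean busy period is $2(e-1)$. A new needle arrives before the loss reaches $V$ with probability at most $1/4$, and it then outlasts the first needle. So the mean loss per rotation is at most
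$$\tfrac12+\tfrac14\cdot2(e-1)=e/2.$$

Needle tops below the segment or beyond its tip have not been explored, so successive losses are independent and identically distributed. The initial rotation is almost surely finite. This strategy therefore loses at most $(e/2+o(1))r$ by $x=r$.

For the lower bound, suppose that $K_r<ar$, and let $g$ be a free concave function that achieves this. Take the lower envelope of all lines with slope in $[-ar,0]$ that lie above the origin and above all needle tops under $g$. The envelope lies below $g$ and is free. It is a polygon that starts at the origin, has $n\ge0$ further vertices at needle tops, and ends with slope $-ar$.

A given graph is free with probability $e^{-r}$. Parametrize the vertices by the edge slopes and the horizontal edge lengths $\ell_i$, with Jacobian $\prod\ell_i$. The expected number of such free polygons is then

$$e^{-r}\sum_{n\ge0}\frac{r^{2n}}{(2n)!}\frac{(ar)^n}{n!}\le e^{-(1/3-9a/4)r}, \tag{7}$$

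where we used $r^{2n}/(2n)!\le(3/2)^{2n}e^{2r/3}$. Hence $\Gamma\ge4/27$.

By concatenation, $K_{nr}$ is stochastically at most a sum of $n$ independent copies of $K_r$. Let $r\to\infty$ along a sequence that attains (5). For fixed $n$, w.h.p. none of the copies exceeds $2r$. Chebyshev's inequality then gives
$$\mathbb P\big(K_{nr}/(nr)>\Gamma+n^{-1/4}\big)\le4n^{-1/2}+o(1).$$
A diagonal choice yields a sequence along which $K_r/r\le\Gamma+o(1)$ in probability. By (5) the truncated means along it are at least $\Gamma-o(1)$, so $K_r/r\to\Gamma$ in probability.

Finally, suppose that $0\le g(0)\le a^2r^2$ and $g'(0+)\le0$. Run the strategy above from the origin with initial slope $4ar$. W.h.p. its height at $x=ar$ exceeds $2a^2r^2$, and hence exceeds $g(ar)$. Take the minimum of the two functions on $[0,ar]$, and continue with $g$. The result is free and concave, so $g'(r-)\le4ar-\tilde K_r$, where $\tilde K_r$ is a sheared copy of $K_r$. Covering by boundedly many windows and renaming $a$ gives (6). ∎

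We return to the lattice. For fixed $\rho>0$ put

$$N=\lfloor(\rho/\varepsilon)^{2/3}\rfloor,\qquad L=\sqrt N. \tag{8}$$

As $\varepsilon\to0$, the lateral sites, rescaled by $(k,j)\mapsto(k/L,j/N)$, converge in law to a Poisson process of intensity $\rho$. A path is *clear* at $k$ if column $k$ has no lateral site with height in $(Y_k-N,Y_k]$. After rescaling, a clear path avoids unit needles.

It suffices to prove two statements for every $\omega$ and all small $\varepsilon$. If $\Gamma\rho^2<\kappa$, the interface is pinned for $|m|\le(1-\omega)N$. If $\Gamma\rho^2>\kappa$, it has positive speed for $m\ge(1+\omega)N$. Reflection handles negative tilts, and taking $\rho$ close to $\sqrt{\kappa/\Gamma}$ then gives Theorem 1.

*Proof of Theorem 1(a).* Let $\Gamma\rho^2<\kappa$. We build a barrier as a minimum of local barriers, following the idea of Ref. [7]. Choose $\kappa'<\kappa$ and $A,a>0$ with $\kappa'-A>\Gamma\rho^2(1+2a)^3$, and extend each unit needle by $a$ at both ends. Fix a small $q>0$.

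Split an interval $[-2W,2W]$ into $n$ blocks of length $r$, with $r$ taken from Lemma 2. We look for a free function $h=g+\kappa'x^2/2$, with $g$ concave, that starts tangent to $Ax^2/2$. W.h.p. we can make $g$ lose exactly $(\kappa'-A)r$ of slope in each block, by adding a kink at its end. Then $|h'-Ax|\le\kappa'r$, and so $|h-Ax^2/2|\le16\kappa'W^2/n$. Taking first $n$ and then $r$ large, we obtain with probability at least $1-q$ a free $h$ within $AW^2/100$ of $Ax^2/2$.

The possible functions $h$ are uniformly Lipschitz. Each is therefore within $a/4$ of one of finitely many fixed smooth functions $\psi$ with $\psi''\le\kappa'$. So for small $\varepsilon$, with probability at least $1-2q$, one of these $\psi$ stays at vertical distance more than $a/2$ from the unit needles of the rescaled lateral sites. Apply Lemma 1(i), with accuracy $a/2$, to all of them.

Put $w=\lfloor WL\rfloor$ and $H=\lceil Aw^2/10\rceil$, where $W$ is large enough that $H\ge N$. Call $(i,j)\in\mathbb Z^2$ *good* if there is a path on $|k-iw|\le2w$ that is stable and clear at its interior columns, has $|s_k|\le N$, and satisfies

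$$\big|Y_k-mk-jH-\tfrac A2(k-iw)^2\big|\le H. \tag{9}$$

Since $|m|+O(L)\le N$, the construction and a shear show that $(i,j)$ is good with probability at least $1-3q$. These events have range of dependence at most $25$, whatever the value of $q$.

We now use two published facts. A finitely dependent field with marginals close enough to one dominates an independent field of any prescribed density below one [14]. Independent site percolation on $\mathbb Z^2$ of high enough density almost surely contains the graph of a function $j(i)\ge1$ with $|j(i+1)-j(i)|\le1$ [15]. So for small $q$ there is such a function with every $(i,j(i))$ good.

Let $B_k$ be the minimum at column $k$ of the corresponding paths, so that $B_k\ge mk$. If $i_0w$ is the center nearest to $k$, then
$$B_k-mk\le j(i_0)H+H+Aw^2/8.$$
A path that ends at column $k$ lies at least $(j(i_0)-3)H+2Aw^2$ above $mk$ there, which is larger. The minimum is thus always attained at an interior column of one of the paths. It follows that $B$ is stable and clear everywhere and that $|B_{k+1}-B_k|\le N$.

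Suppose that $y(t)\le B$. A column with $y_k=B_k$ has $\Delta y_k\le\Delta B_k$, so it makes no transversal move. A column on a lateral site has $y_k\le B_k-N\le B_{k\pm1}$, so its lifts stay below $B$. Hence $y(t+1)\le B$, and the interface is pinned. ∎

For part (b), let $\Gamma\rho^2>\kappa$ and put $\mu=(\Gamma\rho^2-\kappa)/2$. The difficulty is that an avalanche can carry a column over a lateral site without activating it. We therefore call a lateral site $(k,j)$ *exposed* if no site $(k+1,j')$ with $j\le j'<j+N$ is lateral. A path is *admissible* at $k$ if it is stable at $k$ and column $k$ has no exposed site with height in $(Y_k-N,Y_k]$.

**Lemma 3.** *There is $r$ such that the following holds for all small $\varepsilon$, with $n=\lfloor rL\rfloor$. For any prescribed $Y_0,s_0$ and any integer $T\ge1$, the probability that some path admissible on $[0,Tn)$ has $s_{Tn}-s_0>-\mu Tn/2$ is at most $e^{-T}$.*

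*Proof.* Divide the data $(Y_0,s_0)$ into cells, namely the translates of $[0,n^2)\times(-n,0]$ that tile the plane. Call a cell *bad* if some path starting in it is stable on $[0,n)$, is admissible on $[0,n-1)$, and has $s_n-s_0>-\mu n$. This event depends only on the columns in $[0,n)$. We claim that, given $q>0$, we can choose $r$ so that every cell is bad with probability at most $q$ for small $\varepsilon$.

Such a path has all its slopes within $(b+\mu)n$ of $s_0$, so only $O(n^3)$ sites are relevant. The expected number of them that are lateral but not exposed is $O(n^3\varepsilon^2N)=O(N^{-1/2})$, uniformly over cells. We may therefore replace "admissible" by "stable and clear". By a shear, it then suffices to treat the basic cell.

Suppose that the probability of such a path exceeds $q/2$ along a sequence $\varepsilon\to0$. Realize the media on one probability space, so that the rescaled lateral sites converge almost surely. Pass to a subsequence along which Lemma 1(ii) eventually holds, almost surely, for all rational parameters. With probability at least $q/2$, such paths exist infinitely often.

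Their rescaled slopes $s_{\lfloor xL\rfloor}/L$ are bounded, and $s_k-bk$ is nonincreasing. By Helly's theorem, a subsequence of the rescaled paths converges, together with its slopes, to a function $h$. This function avoids the open unit needles. By Lemma 1(ii), $h-\kappa x^2/2$ is concave. Moreover $0\le h(0)\le r^2$, and for some $\sigma\in[-r,0]$ we have $h'(0+)\le\sigma$ and $h'(r-)\ge\sigma-\mu r$.

Thus $g=h-\kappa x^2/2$ violates (6) with $a=\mu/2$, for the correspondingly displaced needles. That event has probability less than $q/2$ if $r$ is a large term of the sequence in Lemma 2. This proves the claim.

Now take a path as in the lemma, and let $d_in$ be its change of slope in the $i$th block of length $n$. We always have $d_i\le b$, and $d_i\le-\mu$ unless the block starts in a bad cell. Since $\sum d_i>-\mu T/2$, at least $\mu T/(2b+2\mu)$ blocks start in bad cells. Also $\sum|d_i|\le(2b+\mu)T$.

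Given the current cell and $D_i=\lceil|d_i|\rceil$, the next cell has at most $C(1+D_i)^2$ possible values. The number of possible cell sequences is therefore at most $C'^{\,T}$, with $C'$ depending only on $b$ and $\mu$. Different blocks are independent, so the probability is at most $(2C')^Tq^{\mu T/(2b+2\mu)}$. This is at most $e^{-T}$ for small $q$. ∎

From now on $m\ge(1+\omega)N$, and constants may depend on $\varepsilon$ and $m$ unless we say otherwise. The *excess* of a path at column $i$ is $z_i=Y_i-mi$. A *climb* of length $\ell$ from $(k,U)$ is a path on $[k,k+\ell]$ such that:

- $z_k=U$, $z_{k+1}\le U+N+b$, and $z_i\ge U$ throughout;
- it is stable at every interior column;
- it is admissible at every interior column $i$ with $s_i\ge N$.

A climb satisfies $z_{k+i}\le U+C_0i^2$, with $C_0=N+2b$. Let $R(k,U)$ be the least length for which there is no climb from $(k,U)$. Its law does not depend on $(k,U)$.

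**Lemma 4.** *For small $\varepsilon$ and every $m\ge(1+\omega)N$, we have $\mathbb P(R>\ell)\le C\exp(-\ell^{1/10})$.*

*Proof.* Consider a climb of large length $\ell$ from $(0,0)$. A *run* is a maximal interval of columns with $s_i\ge N$. The first run begins at column $1$, with finitely many possible initial data. By Lemma 3, the probability that it can have more than $\ell^{1/3}$ columns is at most $C\exp(-\ell^{1/3}/n)$. Suppose that it has fewer.

Every later run begins with slope below $N+b$. If it has $p$ columns, its slopes are below $N+bp$. Put $p_0=\omega N/(2b)$. Outside the first run and the runs with $p\ge p_0$, we then have $s_i\le m-\omega N/2$. Hence

$$0\le z_\ell\le-\tfrac12\omega N\ell+C\ell^{2/3}+b\sum_{p\ge p_0}p^2, \tag{10}$$

where the sum is over the later runs. For large $N$ and $\ell$ this forces $\sum p^2\ge\ell$. So there is a power of two $P\in[p_0/2,\ell]$ for which at least $J=\lceil\ell/P^3\rceil$ later runs have $P\le p<2P$. Otherwise the sum would be at most $16\ell/p_0<\ell$.

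The first site of such a run starts a path with slope in $[N,N+b)$ that is admissible, and keeps slope at least $N$, for $P-1$ steps. For a given site, this event depends only on $P$ consecutive columns. By Lemma 3 its probability is at most $b\exp(-\lfloor(P-1)/n\rfloor)$. Since $n\le r\sqrt N$ and $P\ge p_0/2$, this is at most $\exp(-\sqrt P/C_*)$, with $C_*$ independent of $\varepsilon$ and $m$. The events for the $J$ runs involve disjoint sets of columns.

The $J$ starting columns can be chosen in at most $(eP^3)^J$ ways, and the first starting height in at most $C\ell^2$ ways. Between two starts a distance $g$ apart, all slopes lie in $[N-bg,\,N+b+bg]$. Their height difference therefore has at most $4bg^2$ values. The product of the gaps $g$ is at most $(2\ell/J)^J\le(2P^3)^J$. For small $\varepsilon$, the total probability for this $P$ is thus at most

$$C\ell^2\big(16ebP^9e^{-\sqrt P/C_*}\big)^J\le C\ell^2e^{-JP^{1/3}}\le C\ell^2e^{-\ell^{1/9}}. \tag{11}$$

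Summing over $P$ proves the lemma. ∎

The next lemma takes the place of the no-passing rule. Write $u_k(t)=y_k(t)-mk$.

**Lemma 5.** *There is $C_1$ with the following property for all $\ell\ge1$. Suppose that $u_i(t)\ge U-N$ for $k-1\le i\le k+\ell$, and that $u_k(t+C_1\ell^3)\le U$. Then, at some time between $t$ and $t+C_1\ell^3$, the interface is stable on $[k,k+\ell]$ and is admissible at every $i\in(k,k+\ell]$ with $s_i\ge N$ and $u_i\ge N$.*

*Proof.* For $0\le i\le\ell$, call column $k+i$ *low* while $u_{k+i}\le U+C_0i^2$. Low columns can move at most $\sum_{i=0}^\ell(C_0i^2+N+1)<C_1\ell^3$ times in total. So there is a step $t'\to t'+1$ in which no low column moves.

Column $k$ is low, hence stable at time $t'$, and $u_k-u_{k-1}\le N$. By induction on $i$, we get $u_{k+i}-u_{k+i-1}\le N+bi$. Every column of $[k,k+\ell]$ is therefore low, motionless and stable.

Let $s_i\ge N$ and $u_i\ge N$ at time $t'$, and suppose that $(i,j)$ is exposed, with $y_i-N<j\le y_i$. Then $j>y_i(0)$ and $j>y_{i-1}(t')=y_{i-1}(t'+1)$. Column $i$ never stood at height $j$, because it would have lifted column $i-1$ to $j$. So it was lifted over $j$ by a lateral site $(i\pm1,j')$ with $j<j'\le y_i<j+N$. Column $i-1$ has never been that high, and column $i+1$ has no such site because $(i,j)$ is exposed. This is a contradiction. ∎

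*Proof of Theorem 1(b).* Let $\tau(k,U)$ be the first time at which $u_k\ge U$. We first show that $\mathbb E\,\tau(0,N)<\infty$.

By Lemma 4 we can choose $\ell_0$ so that, with probability at least $1/2$, no climb of length at least $\ell_0$ that starts with excess in $[0,N)$ ends in a given column. Choose an integer $\Lambda$ with $m\Lambda\ge N+C_0\ell_0^2$. Call column $k$ a *seed* if the sites $(k+i,\,m(k+\Lambda))$, $1\le i\le\Lambda$, are all lateral.

The update rule gives $y_i(t)\le m(i+t)$ for all $i$ and $t$. So at a seed, column $k+\Lambda-t$ stands exactly at height $m(k+\Lambda)$ at each time $t\le\Lambda$. In particular $u_k(\Lambda)=m\Lambda$.

Suppose that $\tau(0,N)>\Lambda+C_1d^3$. Apply Lemma 5 on $[0,d]$, with $t=\Lambda$ and $U=N-1$. For any seed $k\in(0,d]$, the interface forms a climb from the last column before $k$ with $u<N$ up to column $k$. It ends with excess at least $m\Lambda$, so its length is at least $\ell_0$. Thus every seed in $(0,d]$ is the end of such a climb.

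Now test the multiples $k$ of $2\lceil\sqrt d\rceil$ in $(0,d]$, with $d$ large. Consider the event that $k$ is a seed but is not the end of any such climb of length in $[\ell_0,\sqrt d]$. The seed condition involves the columns to the right of $k$, and the climbs involve only columns up to $k$. These events thus have probability at least $\varepsilon^\Lambda/2$, and they are independent for different $k$. Lemma 4 controls the longer climbs, so

$$\mathbb P\big(\tau(0,N)>\Lambda+C_1d^3\big)\le(1-\varepsilon^\Lambda/2)^{\sqrt d/3}+Cd\,e^{-d^{1/20}}. \tag{12}$$

The mean is therefore finite. By Borel–Cantelli, $\max_{|k|\le U}\tau(k,N)=o(U)$ almost surely.

For $U\ge N$ and $R=R(k,U)$ we have

$$\tau(k,U+1)\le C_1R^3+\max_{k-1\le i\le k+R}\tau(i,U), \tag{13}$$

since otherwise Lemma 5 would produce a climb of length $R$ from $(k,U)$. Iterate (13) downward from $\tau(0,U)$ to level $N$. This gives chains of sites, one at each level of excess, that start in column $0$ and make horizontal steps of size at most $R$. We claim that for some $A$, almost surely for all large $U$, every such chain has $\sum R^3\le AU$. The argument is of the kind used for greedy lattice animals [16].

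Take a large power of two $P_0$ and put $A=2P_0^3$. If a chain violates the bound, stop it as soon as its sum exceeds $AU$. Its horizontal steps then have total length at most $AU$. The terms with $R<P_0$ contribute at most $AU/2$. So for some power of two $P\ge P_0$, at least $AU/P^4$ sites of the chain have $P\le R<2P$.

The event $R(k,V)\ge P$ involves only sites whose excess is within $CP^2$ of $V$. We can therefore select $J=\lceil AU/(C_2P^6)\rceil$ of these sites whose events are independent. Their levels can be chosen in at most $\binom UJ$ ways, and their columns in at most $2^J\binom{AU+J}{J}$ ways. The product is at most $(CP^{12})^J$, with $C$ independent of $A$. By Lemma 4, for $P_0$ large, the probability for given $P$ and $U$ is at most

$$\big(CP^{12}e^{-(P-1)^{1/10}}\big)^J\le e^{-JP^{1/20}}. \tag{14}$$

Here $JP^{1/20}\ge\max\{P^{1/20},(U/C_2)^{1/120}\}$, so (14) is summable over $P$ and $U$. This proves the claim.

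Every chain then ends within distance $AU$ of column $0$. Hence $\tau(0,U)\le C_1AU+o(U)$, and $\liminf y_0(t)/t\ge1/(C_1A)$. By translation invariance the same holds in every column. ∎

We turn to the relative frequency of the two kinds of moves. Let $N_x(t)$ and $N_y(t)$ be the mean numbers per column of longitudinal and transversal moves up to time $t$. A longitudinal move is counted each time a lateral site lifts a lower neighbor.

**Theorem 2.** *For every force, every tilt and every $\varepsilon<1$,*

$$N_x(t)\le\frac{2\varepsilon}{1-\varepsilon}\,\big(1+N_y(t)\big). \tag{15}$$

*Proof.* When a column arrives at a site, the noise there has not yet been read. The site is therefore lateral with probability $\varepsilon$, independently of the past. Heights never decrease, so the site can lift each neighbor at most once. If the column arrived by a lift, one neighbor is already at least as high, and at most one further lift can follow. Counting the initial site and the two kinds of arrival, and using translation invariance, gives $N_x\le\varepsilon(2+2N_y+N_x)$. ∎

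The same proof applies on a ring with helical boundary conditions and to any order of updates. For the parameters of Ref. [4], $\delta=3$ and $\nu_x=0.2$, the long-time rates obey $n_x\le\frac{26}{17}\,n_y$ at every force. The reported growth $n_x/n_y\sim f^{-0.18}$ therefore cannot persist as $f\to0$. Transversal moves always make up at least $17/43$ of all moves.

Theorem 1 also holds for some variants of the model. Its proof uses only that the noise is independent, identically distributed and bounded, and that $\varepsilon$ can be tuned to zero. The noise law enters Eq. (4) through $\kappa(F)$ and $\varepsilon$ alone, so the exponent $2/3$ and the number $\Gamma$ are universal within this family. The proof also covers the rule in which sites filled by an avalanche can themselves trigger lifts. The barrier $B$ stops those lifts as well, and the admissibility in Lemma 5 becomes immediate.

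In conclusion, an arbitrarily small density of SOS avalanches makes the pinning of an elastic line depend on its tilt, which is the criterion of Ref. [3] for anisotropic depinning. The transition seen numerically in Ref. [4] is governed by the crossover law $\Gamma\varepsilon^2|m|^3=\kappa(F)$, and it involves no divergence of the ratio of lateral to forward moves. We have not computed $\Gamma$ exactly, and we have not treated forces at which $\kappa=0$. Nor do our arguments establish the divergence of $\lambda$, or the directed percolation exponents, at zero tilt in this model.

---

[1] L. A. N. Amaral, A.-L. Barabási and H. E. Stanley, Phys. Rev. Lett. **73**, 62 (1994).

[2] L.-H. Tang and H. Leschhorn, Phys. Rev. A **45**, R8309 (1992); S. V. Buldyrev *et al.*, Phys. Rev. A **45**, R8313 (1992).

[3] L.-H. Tang, M. Kardar and D. Dhar, Phys. Rev. Lett. **74**, 920 (1995).

[4] H. A. Makse, *Singularities and avalanches in interface growth with quenched disorder*, Phys. Rev. E **52**, 4080 (1995).

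[5] A. Rosso and W. Krauth, Phys. Rev. Lett. **87**, 187002 (2001); P. Le Doussal and K. J. Wiese, cond-mat/0208204; G. Mukerjee, J. A. Bonachela, M. A. Muñoz and K. J. Wiese, arXiv:2207.08341.

[6] Y. J. Chen, S. Zapperi and J. P. Sethna, *Crossover behavior in interface depinning*, arXiv:1408.2080.

[7] N. Dirr, P. W. Dondl and M. Scheutzow, *Pinning of interfaces in random media*, arXiv:0911.4254.

[8] P. Dondl, M. Jesenko and M. Scheutzow, *Pinning of interfaces in a random medium with zero mean*, arXiv:2002.00800. Their column-by-column construction gives $\kappa\ge\mathbb E\max_{d\ge0}(c_d-d)$, where the $c_d$ are independent copies of (1). For $\delta=3$ and $\nu_y=1$ this yields $\kappa(0)\ge73/324$. The bound is continuous in $F$, so Theorem 1 covers a range of positive forces.

[9] J. Coville, N. Dirr and S. Luckhaus, Netw. Heterog. Media **5**, 745 (2010); P. W. Dondl and M. Scheutzow, Netw. Heterog. Media **7**, 137 (2012). These papers exclude pinning by counting paths, an idea that we use in Lemmas 3 and 4.

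[10] T. Bodineau and A. Teixeira, *Interface motion in random media*, arXiv:1311.5138. They derive positive speed from the improbability of blocked interfaces.

[11] L. Courte, P. Dondl and M. Ortiz, Arch. Ration. Mech. Anal. **244**, 317 (2022); J. Fischer and J. Ingmanns, arXiv:2611.32724.

[12] J. M. Hammersley, Ann. Probab. **2**, 652 (1974).

[13] If $\kappa>0$, the barrier in the proof of Theorem 1(a) is stable, so it also pins the model at $\varepsilon=0$. If $\kappa<0$, every stable path with prescribed $Y_0,s_0$ obeys $Y_n\le Y_0+ns_0+\sum_{j\le n}\tilde M_j$, and $n^{-2}\sum_{j\le n}\tilde M_j\to\kappa/2$ in mean. Almost surely, then, no stable path stays above the initial line.

[14] T. M. Liggett, R. H. Schonmann and A. M. Stacey, Ann. Probab. **25**, 71 (1997).

[15] N. Dirr, P. W. Dondl, G. R. Grimmett, A. E. Holroyd and M. Scheutzow, Electron. Commun. Probab. **15**, 14 (2010).

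[16] J. T. Cox, A. Gandolfi, P. S. Griffin and H. Kesten, Ann. Appl. Probab. **3**, 1151 (1993).
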